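# Geodesic harmonic unit vector fields on closed three-manifolds: classification beyond constant Ricci eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habib and Savas-Halilaj classified geodesic harmonic unit vector fields $\zeta$ on closed Riemannian 3-manifolds with $\operatorname{Ric}\zeta=\lambda\zeta$, where $\lambda$ is a non-negative constant. We classify them when $\lambda$ is any function, of any sign, that is constant along the orbits of $\zeta$. Three further families appear. One of them contains non-homogeneous metrics on $S^3$ whose sectional curvatures are arbitrarily close to $1$. As a consequence we classify the closed contact metric 3-manifolds whose Reeb field is a harmonic map.

## 1. Introduction

All data are smooth and all manifolds are connected. A unit vector field $\zeta$ on $(M^3,g)$ is *harmonic* if $\nabla^*\nabla\zeta=|\nabla\zeta|^2\zeta$. We call $(g,\zeta)$ **admissible** if $\zeta$ is harmonic, $\nabla_\zeta\zeta=0$, and $\operatorname{Ric}\zeta=\lambda\zeta$ for some function $\lambda$. We write $\eta=g(\zeta,\cdot)$.

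### Previous results

Habib and Savas-Halilaj [HS] treat closed $M$ with $\lambda$ a **non-negative constant**. They prove that $\operatorname{div}\zeta=0$, that $|\nabla\zeta|$ is constant, and that either $\zeta$ is Killing or the structure is locally left-invariant on a unimodular Lie group. Their local analysis also applies to negative constants once $\zeta$ is known to be divergence-free.

Non-constant $\lambda$ has been studied for Reeb fields of contact metric manifolds. Perrone proved that such a field is harmonic exactly when it is a Ricci eigenvector [P2]; see also [KMP]. In dimension three, it is a harmonic map into the unit tangent bundle exactly when a dense open set is a generalized $(\kappa,\mu)$-space [P1]. The non-Sasakian spaces with constant $\kappa,\mu$ are classified [BKP, Bo]. Koufogiorgos and Tsichlias found examples with non-constant $\kappa,\mu$ [KT1]. They classified these locally under either of the extra conditions $|\nabla\kappa|=\text{const}$ [KT2] or $\zeta(\mu)=0$ [KT3].

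### Results

A frame $(X,Y,T)$ is called **special** if
$$[X,Y]=-\frac ks\,T,\qquad [T,X]=-\alpha Y,\qquad [T,Y]=-\beta X, \tag{1.1}$$
where $k$ is a constant, $s=\alpha+\beta>0$ and $Ts=0$. It determines the field $\zeta=T$ and the metric for which $\sqrt s\,X,\sqrt s\,Y,T$ are orthonormal. By Lemma 2.2 this pair is admissible, with $\lambda=(k^2-s^2)/2$.

Take constants
$$k>0,\qquad \alpha_0>\beta_0>0,\qquad s_0>0,\qquad s_0\ne\alpha_0\pm\beta_0, \tag{1.2}$$
and put $\varepsilon=\operatorname{sign}(s_0-\alpha_0+\beta_0)$. Let $S\subset\mathbb R^5$ be the set of points $(\alpha,\beta,\xi_1,\xi_2,\xi_3)$ satisfying
$$\alpha^2-\varepsilon\xi_1^2=\alpha_0^2,\qquad \beta^2+\varepsilon\xi_2^2=\beta_0^2,\qquad \alpha+\beta=s_0e^{-\varepsilon\xi_3^2/2k}, \tag{1.3}$$
with the extra condition $\beta<0$ if $\varepsilon=-1$. In Section 5 we show that $S$ is a sphere or a torus. We then construct a circle bundle $M_S\to S$ with a special frame whose structure functions are the coordinates $\alpha,\beta$.

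**Theorem A.** *Let $(g,\zeta)$ be admissible on a closed 3-manifold $M$, and suppose that $\zeta(\lambda)=0$. Then exactly one of the following holds.*

**(I)** *The field $\zeta$ is parallel or, after a constant rescaling, is the Reeb field of a Sasakian structure.*

**(II)** *The universal cover is a unimodular Lie group, and the structure comes from a left-invariant special frame with $k\neq0$.*

**(III)** *The universal cover is $\mathbb R\times\mathbb R^2$, with $\zeta=\partial_t$ and $g=dt^2+G(t)$. Here $G(t)$ is a curve of inner products on $\mathbb R^2$, the matrix $A=\frac12G^{-1}G'$ is non-scalar for some $t$, and $\operatorname{tr}(A'+A^2)=-\lambda$ is a positive constant.*

**(IV)** *The universal cover is $\mathbb R_z\times\mathbb R^2$, with*
$$g=\eta^2+\frac{\theta^2+dz^2}{s(z)},\qquad \theta'=-s\eta,\qquad \eta'=-\frac ks\theta .$$
*Here $k\in\mathbb R$, the function $s>0$ is periodic and non-constant, $(\theta(z),\eta(z))$ is a basis of $(\mathbb R^2)^*$, and $\zeta$ is dual to $\eta$.*

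**(V)** *The universal cover of $(M,g,\zeta)$ is isomorphic to that of $M_S$ for some parameters (1.2).*

*Conversely, all these structures are admissible and satisfy $\zeta(\lambda)=0$, and each type occurs on a closed manifold. The function $\lambda$ is constant in (I)–(III) and non-constant in (IV) and (V).*

For constant $\lambda\ge0$ only (I) and (II) remain, which is the dichotomy of [HS]. The next result shows that the conclusions of [HS] fail when either the sign or the constancy assumption is removed.

**Theorem B.**

1. *For every constant $\lambda<0$, every orientable torus bundle over the circle carries a structure of type (III) with $\operatorname{div}\zeta\not\equiv0$ and $|\nabla\zeta|$ non-constant.*
2. *The sphere $S^3$ carries contact metric structures of type (V) with all sectional curvatures arbitrarily close to $1$. For these, $\lambda$ is positive and non-constant, $\zeta$ is not Killing, and $g$ is not locally homogeneous.*

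**Corollary C.** *The Reeb field of a closed contact metric 3-manifold is a harmonic map into the unit tangent bundle, with its Sasaki metric, if and only if the structure is Sasakian or is of type (II), (IV) or (V) with $|k|=2$.*

With no assumption on $\lambda$ we have the following.

**Theorem D.** *Let $(g,\zeta)$ be admissible on a closed 3-manifold $M$. Then either it is a contact metric structure up to a constant rescaling, or $d\eta=0$ and $M$ fibres over the circle. Every closed oriented surface bundle over the circle carries an admissible structure. Theorem A is false without the hypothesis $\zeta(\lambda)=0$.*

To my knowledge, the global classification and the family (V) are new. Type (V) has $\zeta(\mu)\not\equiv0$, so it lies outside [KT3] even locally. For $k\ne0$, the local geometry of type (IV) is that of [KT3]. I do not classify the contact structures with $\zeta(\lambda)\not\equiv0$.

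## 2. Structure equations

Passing to a double cover, we assume that $M$ is oriented. Let $\zeta$ be a geodesic unit field and $H=\zeta^\perp$. Let $J$ be the rotation by $\pi/2$ in $H$, and let $D$ be the projection of $\nabla$ to $H$, so that $DJ=0$.

The tensor $A=\nabla\zeta$ kills $\zeta$ and takes values in $H$. On $H$ write
$$A=pI+qJ+\Sigma,$$
where $\Sigma$ is symmetric and trace-free, with eigenvalues $\pm a$ and $a\ge0$. For a local orthonormal frame $e_1,e_2=Je_1$ of $H$ we have
$$\operatorname{div}\zeta=2p,\qquad d\eta=2q\,e^1\wedge e^2 .$$

Put $\operatorname{div}_HB=\sum_i(D_{e_i}B)e_i$, and let $\nabla^H$ denote the horizontal gradient. Tracing $\nabla A$, and tracing the identity $R(V,W)\zeta=(\nabla_VA)W-(\nabla_WA)V$, we obtain
$$\begin{aligned}
-(\nabla^*\nabla\zeta)^H&=\operatorname{div}_HA=\operatorname{div}_H\Sigma+\nabla^Hp+J\nabla^Hq,\\
(\operatorname{Ric}\zeta)^H&=\operatorname{div}_HA^{\mathsf T}-2\nabla^Hp=\operatorname{div}_H\Sigma-\nabla^Hp-J\nabla^Hq .
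\end{aligned} \tag{2.1}$$
So admissibility is equivalent to
$$\operatorname{div}_H\Sigma=0,\qquad \nabla^Hq=J\nabla^Hp. \tag{2.2}$$

The same curvature identity gives the Riccati equation
$$R(\cdot,\zeta)\zeta=-D_\zeta A-A^2,\qquad A^2=(p^2-q^2+a^2)I+2pqJ+2p\Sigma. \tag{2.3}$$
Its skew part and its trace are
$$\zeta q=-2pq,\qquad \lambda=-2(\zeta p+p^2-q^2+a^2). \tag{2.4}$$

The harmonicity of $q$ in the next lemma was found in [HS] for constant $\lambda$.

**Lemma 2.1.** *For any admissible structure, $q$ is a harmonic function. If $M$ is closed, then $q$ is constant, and either $q\neq0$ and $p=0$, or $d\eta=0$ and $p$ is constant on the leaves of $H$.*

*Proof.* By (2.2) and (2.4), $e_1q=-e_2p$, $e_2q=e_1p$ and $\zeta q=-2pq$. Hence
$$*dq=-dp\wedge\eta-p\,d\eta=-d(p\eta),$$
so $d{*dq}=0$. If $M$ is closed, $q$ is therefore constant. Then $pq=0$ and $\nabla^Hp=0$. ∎

From now on $q$ is constant. Put
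$$k=2q,\qquad s=2a,\qquad U=\{s>0\},\qquad h=k/s\ \text{ on }U .$$
The function $s^2$ is smooth on $M$. On $U$ choose $e_1$ so that $\Sigma e_1=ae_2$ and $\Sigma e_2=ae_1$. This fixes $(e_1,e_2)$ up to a common sign. Write $De_1=\omega\otimes e_2$. Then
$$\begin{aligned}
\operatorname{div}_H\Sigma&=\big(e_2a-2a\,\omega(e_1)\big)e_1+\big(e_1a+2a\,\omega(e_2)\big)e_2,\\
[e_1,e_2]&=-\omega(e_1)e_1-\omega(e_2)e_2-k\zeta .
\end{aligned} \tag{2.5}$$

Set $X=e_1/\sqrt s$, $Y=e_2/\sqrt s$ and $T=\zeta$. By (2.5), the equation $\operatorname{div}_H\Sigma=0$ is equivalent to $[X,Y]=-hT$. Using also $[\zeta,e_i]=D_\zeta e_i-Ae_i$, an admissible structure satisfies
$$[X,Y]=-hT,\qquad [T,X]=-nX-\alpha Y,\qquad [T,Y]=-\beta X-nY, \tag{2.6}$$
where
$$\alpha=a+q-\omega(\zeta),\qquad \beta=a-q+\omega(\zeta),\qquad n=p+\frac{Ts}{2s}. \tag{2.7}$$
Note that $\alpha+\beta=s$. Reversing the orientation exchanges $X$ with $Y$ and $\alpha$ with $\beta$, and changes the sign of $k$.

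**Lemma 2.2.** *A special frame defines an admissible structure with $p=0$, $q=k/2$, $a=s/2$ and $\lambda=(k^2-s^2)/2$. In particular $\zeta(\lambda)=0$.*

*Proof.* The flow of $T$ preserves $H$, hence $\eta$, so $T$ is geodesic. For $e_1=\sqrt sX$ and $e_2=\sqrt sY$, (1.1) gives
$$(\mathcal L_Tg)(e_i,e_i)=0,\qquad (\mathcal L_Tg)(e_1,e_2)=s,\qquad d\eta(e_1,e_2)=k.$$
This identifies $p$, $q$ and $\Sigma$. Since $[X,Y]=-hT$, we have $\operatorname{div}_H\Sigma=0$. Now use (2.2) and (2.4). ∎

In Sections 3, 4, 6 and 7 we assume the hypotheses of Theorem A.

## 3. Non-zero divergence and type (III)

If $q=0$, the flow of $\zeta$ identifies the universal cover with $\mathbb R\times N$. Here $g=dt^2+g_t$, $\zeta=\partial_t$ and $p=p(t)$. Each $(N,g_t)$ is complete and simply connected, and $D$ restricts to its Levi-Civita connection.

**Lemma 3.1.** *If $q=0$, $a\not\equiv0$, and $a$ is constant on each leaf of $H$, then (III) holds.*

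*Proof.* On a leaf with $a>0$, (2.5) gives $\omega(e_1)=\omega(e_2)=0$. Such a leaf is flat and $\Sigma$ is parallel on it. On the other leaves $\Sigma=0$.

Thus $\partial_tg_t=2g_t(A\cdot,\cdot)$ is $g_t$-parallel for every $t$, so the Levi-Civita connection of $g_t$ is independent of $t$. It is flat and complete. In its affine coordinates, $N=\mathbb R^2$ and $g_t=G(t)$.

By (2.4), $\lambda$ depends only on $t$, so it is constant. At an extremum of $p$ on $M$ we have $\lambda=-2(p^2+a^2)\le0$. If $\lambda=0$, both extreme values of $p$ vanish, and then (2.4) gives $a\equiv0$. Hence $\lambda<0$. ∎

**Proposition 3.2.** *If $p\not\equiv0$, then (III) holds.*

*Proof.* By Lemma 2.1, $q=0$. Put $f=-\zeta p-p^2$. This is a function on $M$ whose lift depends only on $t$. By (2.4),
$$a^2=f(t)-\lambda/2,$$
where $\lambda$ is a bounded function on $N$.

The function $f$ is not constant. Otherwise $p$ would solve the autonomous equation $p'=-p^2-f$ and have a critical point. It would then be constant, and so zero because $\int_Mp=0$. In particular $a\not\equiv0$. By Lemma 3.1 it suffices to show that $s$ is constant on one leaf, since then $\lambda$ is constant.

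We have $a^2\ge f(t)-\min f$. Near a boundary point of $\{f=\max f\}\subset\mathbb R$, the derivative $f'$ takes arbitrarily small non-zero values. So we can fix $t$ with $f'(t)\neq0$ such that, on the leaf $\{t\}\times N$, the function $s$ takes values in a compact interval $I\subset(0,\infty)$ on which
$$\nu(s):=-2f'(t)/s^3\quad\text{satisfies}\quad|2\nu|<1 .$$

On this leaf $n=p+f'/s^2$, so $dn=\nu\,ds$. The Jacobi identity for (2.6), with $h=0$, gives
$$X\beta=Yn=\nu\,Ys,\qquad Y\alpha=Xn=\nu\,Xs .$$
The fields $X,Y$ are complete and commute on the leaf. So the leaf is $\mathbb R^2$, with coordinates in which $\partial_\tau=X+Y$ and $\partial_\sigma=X-Y$. For $b=\beta-\alpha$ the equations become
$$b_\tau=-(1+2\nu)s_\sigma,\qquad b_\sigma=-(1-2\nu)s_\tau. \tag{3.1}$$

This is a genuinely nonlinear hyperbolic system, and we use Lax's blow-up argument [L]. Put
$$c(s)=\sqrt{\frac{1+2\nu}{1-2\nu}},\qquad \psi'(s)=\sqrt{1-4\nu^2},\qquad \mathcal D=\partial_\tau+c\,\partial_\sigma .$$
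By (3.1), $\mathcal D(b+\psi(s))=0$. For $u=\partial_\sigma(b+\psi(s))$ we therefore have
$$\mathcal Du=-c's_\sigma u,\qquad s_\sigma=\frac u{2\psi'}+\frac{\mathcal Ds}{2c},$$
where the second identity follows from (3.1). Hence
$$\mathcal D(\sqrt c\,u)=-\frac{c'}{2\psi'\sqrt c}\,(\sqrt c\,u)^2 .$$

Since $\nu'\ne0$ on $I$, the coefficient has a fixed sign and is bounded away from zero. The field $\mathcal D$ is complete, and a non-zero solution of this equation blows up in finite forward or backward time. So $u=0$.

The symmetry $(\sigma,b)\mapsto(-\sigma,-b)$ of (3.1) likewise gives $\partial_\sigma(b-\psi(s))=0$. Thus $s_\sigma=b_\sigma=0$, and (3.1) gives $s_\tau=0$. ∎

## 4. The divergence-free case: local analysis

Assume now that $p=0$. By (2.4), $\lambda=(k^2-s^2)/2$, so $Ts=0$. Hence $(X,Y,T)$ is a special frame on $U$. The Jacobi identity gives $Y\alpha=X\beta=0$. Define
$$x=Xs,\qquad y=Ys,\qquad w=T\beta,\qquad P=Xx,\qquad Q=Yy,\qquad v=Tw .$$
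The pair $(x,y)$ is defined up to a common sign. The other four functions are globally defined on $U$.

Repeated use of (1.1) gives the following table. Blank entries are not needed.

| $f$ | $Xf$ | $Yf$ | $Tf$ |
|---|---|---|---|
| $\alpha$ | $x$ | $0$ | $-w$ |
| $\beta$ | $0$ | $y$ | $w$ |
| $h$ | $-hx/s$ | $-hy/s$ | $0$ |
| $x$ | $P$ | $-hw$ | $-\alpha y$ |
| $y$ | $-hw$ | $Q$ | $-\beta x$ |
| $w$ | $\alpha y$ | $-\beta x$ | $v$ |
| $v$ | $-wy-2\alpha\beta x$ | $-wx+2\alpha\beta y$ | |
| $P$ | | $hxw/s-2h\alpha y$ | $-xy+2h\alpha w$ |
| $Q$ | $hyw/s+2h\beta x$ | | $-xy+2h\beta w$ |

Each new entry takes one commutation. For example,
$$Xy=[X,Y]\beta,\quad Xw=-[T,X]\beta,\quad Xv=TXw+\alpha Yw,\quad YP=XYx+hTx,\quad TP=XTx-\alpha Yx .$$
Applying $[X,Y]=-hT$ to $w$ gives
$$hv=\beta P+\alpha Q. \tag{4.1}$$

**Lemma 4.1.** *On $O=\{xyw\ne0\}\subset U$, the function $\rho=xy/w$ satisfies*
$$T\rho=0,\qquad P=\alpha\rho-\frac{hx^2}\rho,\qquad Q=-\beta\rho-\frac{hy^2}\rho. \tag{4.2}$$

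*Proof.* Suppose first that $k=0$. Applying $T$ to (4.1) gives $P-Q=s\rho$. Together with (4.1), this yields $P=\alpha\rho$ and $Q=-\beta\rho$. Since $T(P-Q)=0$, also $T\rho=0$.

Now let $k\neq0$. Applying $X$ and $Y$ to (4.1) gives
$$\beta\,XP=-xQ-\frac{hvx}s-hwy\Big(1+\frac\alpha s\Big)-4h\alpha\beta x, \tag{4.3}$$
$$\alpha\,YQ=-yP-\frac{hvy}s-hwx\Big(1+\frac\beta s\Big)+4h\alpha\beta y. \tag{4.4}$$
We apply $Y$ to (4.3). The table gives
$$\begin{aligned}
YXP&=XYP+hTP=h\Big(\frac{Pw}s-\frac{2wx^2}{s^2}-\frac{3\beta xy}s+4h\alpha w\Big),\\
Y(xQ)&=-hwQ+x\,YQ,\\
Y(hvx/s)&=\frac hs\Big(-wx^2+2\alpha\beta xy-hvw-\frac{2vxy}s\Big),\\
Y\big(hwy(1+\alpha/s)\big)&=h(wQ-\beta xy)\Big(1+\frac\alpha s\Big)-\frac{hwy^2(s+2\alpha)}{s^2},\\
Y(4h\alpha\beta x)&=4h\alpha\Big(\frac{\alpha xy}s-h\beta w\Big).
\end{aligned}$$
The terms containing $wP$, $wQ$ and $wv$ cancel by (4.1). What remains is
$$y\,XP+x\,YQ=h\Big(4(\beta-\alpha)xy+\frac{2vxy+wx^2(s+2\beta)+wy^2(s+2\alpha)}{s^2}\Big). \tag{4.5}$$
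On the other hand, $\alpha y\cdot(4.3)+\beta x\cdot(4.4)$ and (4.1) give
$$\alpha\beta(y\,XP+x\,YQ)=h\Big(4\alpha\beta(\beta-\alpha)xy-2vxy-\frac{w\big(\alpha y^2(s+\alpha)+\beta x^2(s+\beta)\big)}s\Big).$$
Subtract this from $\alpha\beta\cdot(4.5)$. Using $\beta(s+2\alpha)+s(s+\alpha)=2(s^2+\alpha\beta)$ and its mirror image, we get
$$\frac{2h}{s^2}(s^2+\alpha\beta)\,\Gamma=0,\qquad\text{where}\quad \Gamma:=vxy+w(\alpha y^2+\beta x^2).$$

The $X$- and $Y$-derivatives of $s^2+\alpha\beta$ are $x(2s+\beta)$ and $y(2s+\alpha)$. They do not vanish simultaneously on $O$, because $(2s+\beta)+(2s+\alpha)=5s$. So $s^2+\alpha\beta\ne0$ on a dense subset of $O$, and $\Gamma=0$ on $O$. This gives $T\rho=-\Gamma/w^2=0$.

Put $E=\alpha y^2-\beta x^2$. From $\Gamma=0$ we have $vy+2\beta wx=-yE/\rho$ and $vx+2\alpha wy=xE/\rho$. Therefore
$$\begin{aligned}
0=X\Gamma&=\alpha yE+P(vy+2\beta wx)-hw(vx+2\alpha wy)=yE\Big(\alpha-\frac P\rho-\frac{hx^2}{\rho^2}\Big),\\
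0=Y\Gamma&=\beta xE+Q(vx+2\alpha wy)-hw(vy+2\beta wx)=xE\Big(\beta+\frac Q\rho+\frac{hy^2}{\rho^2}\Big).
\end{aligned}$$
Finally $TE=-w(x^2+y^2)\ne0$, so $E\neq0$ on a dense subset of $O$. This proves (4.2). ∎

From (4.2) and the table, $X\rho=-2hx$ and $Y\rho=-2hy$. On $O$ set
$$\varepsilon=\operatorname{sign}\rho,\qquad \xi_3=\sqrt{|\rho|},\qquad \xi_1=\varepsilon x/\xi_3,\qquad \xi_2=\varepsilon y/\xi_3 .$$
Then $x=\varepsilon\xi_1\xi_3$, $y=\varepsilon\xi_2\xi_3$ and $w=\varepsilon\xi_1\xi_2$. Differentiating, we find that $\Phi=(\alpha,\beta,\xi_1,\xi_2,\xi_3)$ satisfies the closed system
$$\begin{aligned}
X\Phi&=(\varepsilon\xi_1\xi_3,\ 0,\ \alpha\xi_3,\ 0,\ -h\xi_1),\\
Y\Phi&=(0,\ \varepsilon\xi_2\xi_3,\ 0,\ -\beta\xi_3,\ -h\xi_2),\\
T\Phi&=(-\varepsilon\xi_1\xi_2,\ \varepsilon\xi_1\xi_2,\ -\alpha\xi_2,\ -\beta\xi_1,\ 0).
\end{aligned} \tag{4.6}$$

## 5. The models of type (V)

We solve (4.6) on closed manifolds, following the pattern of Cartan's realization problem (compare [Br, Appendix]).

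The right sides of (4.6) define real-analytic vector fields on $W=\{\alpha+\beta>0\}\subset\mathbb R^5$:
$$Z_1=\xi_3R_1-h\xi_1\partial_{\xi_3},\qquad Z_2=\xi_3R_2-h\xi_2\partial_{\xi_3},\qquad Z_3=-\xi_2R_1+\xi_1R_2,$$
where $R_1=\varepsilon\xi_1\partial_\alpha+\alpha\partial_{\xi_1}$ and $R_2=\varepsilon\xi_2\partial_\beta-\beta\partial_{\xi_2}$. Evaluation on the five coordinates gives
$$[Z_1,Z_2]=-hZ_3,\qquad [Z_3,Z_1]=-\alpha Z_2,\qquad [Z_3,Z_2]=-\beta Z_1,\qquad Z_3s=0 .$$
Write these brackets as $[Z_i,Z_j]=\sum_l c_{ij}^lZ_l$, and put $(K^1,K^2,K^3)=(\xi_2,-\xi_1,\xi_3)$. Directly from (4.6),
$$\sum_iK^iZ_i=0,\qquad Z_jK^l+\sum_iK^ic_{ji}^l=0. \tag{5.1}$$
The three fields have the common first integrals
$$C_1=\alpha^2-\varepsilon\xi_1^2,\qquad C_2=\beta^2+\varepsilon\xi_2^2,\qquad C_3=\varepsilon\xi_3^2+2k\log s. \tag{5.2}$$

Let $W^\circ\subset W$ be the open set where $\xi=(\xi_1,\xi_2,\xi_3)$, $(\alpha,\xi_1)$ and $(\beta,\xi_2)$ are all non-zero.

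**Lemma 5.1.** *Let $k>0$. The level sets of $(C_1,C_2,C_3)$ in $W^\circ$ are smooth surfaces whose tangent planes are spanned by the $Z_i$. At each point, the only linear relation among the $Z_i$, up to scale, is $\sum K^iZ_i=0$.*

*Proof.* On $W^\circ$ the forms $dC_1,dC_2$ are independent, and $R_1,R_2,\partial_{\xi_3}$ is a basis of their common kernel. On this basis $dC_3$ takes the values $2\varepsilon(h\xi_1,h\xi_2,\xi_3)\ne0$. Moreover
$$\sum u_iZ_i=(u_1\xi_3-u_3\xi_2)R_1+(u_2\xi_3+u_3\xi_1)R_2-h(u_1\xi_1+u_2\xi_2)\partial_{\xi_3}.$$
This vanishes exactly when $u\times(\xi_2,-\xi_1,\xi_3)=0$. ∎

**Lemma 5.2.** *Under (1.2), the set $S$ lies in $W^\circ$. It is a sphere if $s_0<\alpha_0+\beta_0$ and a torus if $s_0>\alpha_0+\beta_0$. For the excluded value $s_0=\alpha_0+\beta_0$, the surface $S\cap W^\circ$ is connected and non-compact.*

*Proof.* A point of $S$ outside $W^\circ$ has $\xi=0$, which forces $s_0=\alpha_0\pm\beta_0$.

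For $\varepsilon=1$, write $(\beta,\xi_2)=\beta_0(-\cos\phi,\sin\phi)$. Then $S$ is given by
$$\sqrt{\alpha_0^2+\xi_1^2}-s_0e^{-\xi_3^2/2k}=\beta_0\cos\phi .$$
Along each ray from the origin of the $(\xi_1,\xi_3)$-plane, the left side increases strictly from $\alpha_0-s_0<\beta_0$ to a limit that is at least $\alpha_0>\beta_0$. So the slice at $\phi$ is a circle, a point or empty, according as $\beta_0\cos\phi$ is greater than, equal to or less than $\alpha_0-s_0$. This gives a sphere, a torus or, when $s_0=\alpha_0+\beta_0$, a torus pinched at its single point with $\xi=0$.

For $\varepsilon=-1$, write $(\alpha,\xi_1)=\alpha_0(\cos\phi,\sin\phi)$. The equation is
$$\sqrt{\beta_0^2+\xi_2^2}+s_0e^{\xi_3^2/2k}=\alpha_0\cos\phi .$$
Since $0<\beta_0+s_0<\alpha_0$, the same argument gives a sphere. ∎

**Construction of $M_S$.** On $S$ define
$$f_i=\frac{K^i}{|\xi|^2},\qquad \Omega_{ij}=Z_if_j-Z_jf_i-\sum_lc_{ij}^lf_l .$$
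Since $\sum K^if_i=1$, (5.1) gives
$$\sum_iK^i\Omega_{ij}=\sum_lf_l\Big(Z_jK^l+\sum_iK^ic^l_{ji}\Big)=0 .$$
By Lemma 5.1 there is a unique smooth 2-form $\Omega$ on $S$ with $\Omega(Z_i,Z_j)=\Omega_{ij}$.

Let $L=|\int_S\Omega|$ if this is non-zero, and $L=1$ otherwise. Then $[\Omega]/L$ is an integral class. So there is a principal $\mathbb R/L\mathbb Z$-bundle $\pi:M_S\to S$, of Euler number $\pm1$ or $0$, with a connection form whose differential is $\pi^*\Omega$.

Let $\partial$ be the generator of the circle action, let $Z_i^{\rm hor}$ be the horizontal lifts, and put
$$\widehat Z_i=Z_i^{\rm hor}+f_i\,\partial .$$
These fields project onto $TS$ and satisfy $\sum K^i\widehat Z_i=\partial$, so they form a frame. Furthermore
$$[\widehat Z_i,\widehat Z_j]=[Z_i,Z_j]^{\rm hor}+(Z_if_j-Z_jf_i-\Omega_{ij})\,\partial=\sum_lc_{ij}^l\widehat Z_l .$$
Thus $(\widehat Z_1,\widehat Z_2,\widehat Z_3)$ is a special frame on the closed manifold $M_S$. For this frame $s$ is non-constant and $xy=\xi_1\xi_2\xi_3^2\not\equiv0$.

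## 6. The case $p=0$, $xy\not\equiv0$

The metric is only assumed smooth, so we must show that (4.6) propagates from $O$ to all of $M$. Call a function *flat* at a point if it vanishes there to infinite order.

**Lemma 6.1.** *Let $f_1,f_2$ be smooth, with $f_2$ nowhere flat. If $f_1/f_2$ is defined and locally constant on a dense open set, then it extends to a locally constant function on the whole manifold.*

*Proof.* Near any point some partial derivative $\partial^If_2$ has no zeros. The smooth function $\partial^If_1/\partial^If_2$ equals $f_1/f_2$ on the dense open set. Its differential therefore vanishes identically. ∎

We also use the following fact.

$(*)$ *If a component $U_0$ of $U$ is not all of $M$, there is a geodesic $\gamma:[0,1]\to M$ with $\gamma([0,1))\subset U_0$ and $s(\gamma(1))=0$. Any local Killing field continued along $\gamma|_{[0,1)}$ is bounded on it.*

Indeed, take a shortest geodesic from a point of $U_0$ to the complement. A Killing field restricts to a Jacobi field along it, and Jacobi fields extend to $[0,1]$.

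**Proposition 6.2.** *If $p=0$ and $xy\not\equiv0$ on $U$, then (V) holds.*

*Proof.* Choose the orientation so that $k\ge0$. Let $V\subset U$ be the non-empty open set where $xy$ is not flat, and let $V_0$ be a component of $V$.

*Step 1: the system (4.6) holds on $V_0$.* The functions $x$ and $y$ are nowhere flat on $V$. Neither is $w$, because $x\,Xw-y\,Yw=sxy$. So $O$ is dense in $V$. On $O$, the locally constant functions (5.2) are
$$C_1=\alpha^2-\frac{xw}y,\qquad C_2=\beta^2+\frac{yw}x,\qquad C_3=\frac{xy}w+2k\log s .$$
By Lemma 6.1 each takes a single value on $O\cap V_0$. With these values, and for a local choice of frame, define on $V_0$ the smooth matrix
$$m=\begin{pmatrix}\alpha^2-C_1&w&x\\ w&C_2-\beta^2&y\\ x&y&C_3-2k\log s\end{pmatrix}.$$
On $O\cap V_0$ it equals $\varepsilon\xi\xi^{\mathsf T}$.

The equations for $\xi$ in (4.6) have the linear form $Z\xi=B_Z\xi$ for $Z=X,Y,T$, with $B_Z$ smooth on $U$. By density, $\operatorname{rank}m\le1$ and $Zm=B_Zm+mB_Z^{\mathsf T}$ throughout $V_0$. Uniqueness for linear ODEs shows that $m$ has no zeros on $V_0$. Hence $m=\varepsilon\xi\xi^{\mathsf T}$ on $V_0$, with $\varepsilon$ constant and $\xi\ne0$ smooth and determined up to sign. By density again, (4.6) holds on $V_0$.

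*Step 2: $V_0$ is a component of $U$.* Suppose that $V_0$ has a boundary point in $U$. The integral curves through that point of the constant linear combinations of $X,Y,T$ fill a neighbourhood of it. So there is such an integral curve $\gamma:[0,1]\to U$ with $\gamma([0,1))\subset V_0$ and $\gamma(1)\notin V_0$. Since $V_0$ is closed in $V$, the function $xy$ is flat at $\gamma(1)$.

Along $\gamma$, the vector $\xi$ solves a linear ODE with coefficients smooth on $[0,1]$. So $\Phi\circ\gamma$ extends to $[0,1]$ as an integral curve of an analytic vector field on $W$, and is therefore analytic.

By (4.6), every iterated frame derivative of $xy$ on $V_0$ is an analytic function of $\Phi$. Its restriction to $\gamma$ is thus analytic on $[0,1]$ and flat at $1$, so it vanishes identically. Then $xy$ is flat at $\gamma(0)\in V$, a contradiction.

*Step 3: $V_0=M$.* By (5.1), the locally defined field
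$$K=\xi_2X-\xi_1Y+\xi_3T$$
commutes with $X,Y,T$ and satisfies $Ks=0$. So it is a Killing field, defined on $V_0$ up to sign. We have
$$|K|^2=\frac{\xi_1^2+\xi_2^2}s+\xi_3^2,\qquad |\nabla\log s|^2=\frac{\xi_1^2+\xi_2^2}s\,\xi_3^2\le\frac14|K|^4 .$$
Along a geodesic as in $(*)$, the function $\log s$ would remain bounded, which is impossible. Hence $V_0=M$.

*Step 4: the image of $\Phi$.* Pass to a connected finite cover $M'$ on which the frame and $\xi$ are globally defined. Each of the pairs $(\alpha,\xi_1)$ and $(\beta,\xi_2)$ satisfies a linear homogeneous ODE along every curve. Neither vanishes identically, since $xy\not\equiv0$. So $\Phi(M')\subset W^\circ$.

Suppose that $k=0$. Then $\xi_3$ is a non-zero constant, and
$$X(\alpha\pm\xi_1)=\pm\xi_3(\alpha\pm\xi_1)\quad\text{if }\varepsilon=1,\qquad Y(\beta\pm\xi_2)=\mp\xi_3(\beta\pm\xi_2)\quad\text{if }\varepsilon=-1 .$$
Boundedness along complete flow lines forces one of the two pairs to vanish, a contradiction. So $k>0$. By Lemma 5.1, $\Phi$ is a submersion onto a compact component of a level surface in $W^\circ$.

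At a maximum point of $\xi_3^2$, (4.6) gives $\xi_1=\xi_2=0$ and
$$XX\xi_3=-h\alpha\xi_3,\qquad YY\xi_3=h\beta\xi_3 .$$
At this point, therefore, $\alpha=\alpha_0>0$ and $\beta=-\beta_0<0$. Also $\alpha_0>\beta_0$, because $s>0$. Define $s_0$ by $C_3=2k\log s_0$. Evaluating (5.2) at the same point gives
$$C_1=\alpha_0^2,\qquad C_2=\beta_0^2,\qquad s_0\neq\alpha_0-\beta_0,\qquad \varepsilon=\operatorname{sign}(s_0-\alpha_0+\beta_0).$$
If $\varepsilon=-1$, then $\beta$ never vanishes, so $\beta<0$ everywhere. Thus $\Phi(M')$ is a compact component of $S\cap W^\circ$. By Lemma 5.2, $s_0\ne\alpha_0+\beta_0$ and $\Phi(M')=S$.

*Step 5: identification with the model.* The fibre product
$$\{(u,u')\in M'\times M_S:\ \Phi(u)=\pi(u')\}$$
is a closed 4-manifold. The fields $(X,\widehat Z_1)$, $(Y,\widehat Z_2)$ and $(T,\widehat Z_3)$ are tangent to it, are independent, and satisfy (1.1). So they define a foliation.

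A leaf, with the metric of its special frame, is complete because the ambient manifold is compact. Its projections to $M'$ and $M_S$ are local isometries preserving $\zeta$, hence Riemannian coverings. This proves (V). ∎

## 7. The case $p=0$, $xy\equiv0$

**Proposition 7.1.** *If $p=0$, $xy\equiv0$ on $U$, and $s$ is non-constant, then (IV) holds.*

*Proof.* There is a point of $U$ where $ds\ne0$. After reversing the orientation if necessary, $y\neq0$ there. Let $U_0$ be the component of $U$ containing this point.

Near any point with $y\neq0$ we have $x\equiv0$, so $\alpha y=-Tx=0$. Hence $\alpha y\equiv0$ on $U$, and likewise $\beta x\equiv0$. It follows that $\alpha\beta=0$ wherever $ds\ne0$, and that
$$X(\alpha\beta)=Y(\alpha\beta)=0\quad\text{on }U.$$

We claim that $\alpha\beta=0$ on $U_0$. If $k\neq0$, then (1.1) gives $T(\alpha\beta)=0$ as well, and the claim follows.

If $k=0$, then $\eta$ is closed, and the flow $\varphi_t$ of $T$ preserves $\eta$, $U_0$ and $\{ds\neq0\}$. Join any point of $U_0$ to $\{ds\ne0\}$ by a path $\gamma$ in $U_0$. Replace $\gamma(r)$ by $\varphi_{-t(r)}(\gamma(r))$, where $t(r)=\int_0^r\eta(\gamma')$. The new path is horizontal, lies in $U_0$, has the same starting point, and ends in $\{ds\neq0\}$. The claim follows in this case too.

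Since $\alpha+\beta>0$, the sets $\{\alpha=0\}$ and $\{\beta=0\}$ are disjoint and closed in $U_0$. Hence $\alpha\equiv0$ on $U_0$, and there
$$[X,Y]=-hT,\qquad [T,X]=0,\qquad [T,Y]=-sX,\qquad Xs=Ts=0 .$$

Let $(\theta,\vartheta,\eta)$ be the coframe dual to $(X,Y,T)$. Then $d\vartheta=0$ and $ds\wedge\vartheta=0$. So the linear system
$$du=-sr\,\vartheta,\qquad dr=-hu\,\vartheta$$
is integrable. On the universal cover of $U_0$ it has solutions $(u_1,r_1)$ and $(u_2,r_2)$ with $u_1r_2-u_2r_1=1$.

The fields $K_i=u_iX+r_iT$ commute with $X,Y,T$ and with each other, and they annihilate $s$. They are therefore Killing fields, and $|K_1\wedge K_2|=s^{-1/2}$. By $(*)$, $U_0=M$.

Now $Y,K_1,K_2$ are complete commuting fields that frame $\widetilde M$. They identify $\widetilde M$ with $\mathbb R_z\times\mathbb R^2$. In these coordinates $\vartheta=dz$ and $s=s(z)$, and the forms $\theta$ and $\eta$ have coefficients $(u_1,u_2)$ and $(r_1,r_2)$. This is the metric in (IV).

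On a cover of $M$ of degree at most two, $\vartheta$ is a closed 1-form without zeros. It therefore has a non-zero period, and this is a period of $s(z)$. ∎

## 8. Proofs of the main results

### Proof of Theorem A

If $p\not\equiv0$, Proposition 3.2 gives (III). Suppose that $p=0$.

- If $s\equiv0$, then $A=qJ$ with $q$ constant. So $\zeta$ is parallel or, after rescaling, K-contact. In dimension three, K-contact structures are Sasakian [Bl]. This is (I).
- If $s$ is a positive constant and $k\ne0$, then $x=y=0$, and $Xy=-hw$ gives $w=0$. So $\alpha$ and $\beta$ are constant. The complete frame (1.1) makes $\widetilde M$ a Lie group, which is unimodular by the form of the brackets. This is (II).
- If $s$ is a positive constant and $k=0$, Lemma 3.1 gives (III).
- If $s$ is non-constant, Propositions 6.2 and 7.1 give (V) or (IV).

The types are mutually exclusive. The function $\lambda$ is constant exactly in (I)–(III). Among these, (I) has $a\equiv0$, while (II) and (III) have $a\not\equiv0$ and are distinguished by whether $q$ vanishes. Types (IV) and (V) are distinguished by whether $xy\equiv0$.

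For the converse, types (I) and (III) satisfy (2.2) directly, and (2.4) gives $\lambda$. The other types come from special frames, so Lemma 2.2 applies.

It remains to give closed examples. The round sphere has type (I). Constants with $k>0$ and $\alpha>-\beta>0$ give type (II) on $SU(2)$. Type (III) is provided by Theorem B(1), and type (V) by Section 5.

For type (IV), take any positive non-constant $s$ of period $\ell$. There is $B\in SL(2,\mathbb R)$ with $(\theta,\eta)(z+\ell)=(\theta,\eta)(z)\circ B$. If $\operatorname{tr}B\in\mathbb Z$, then $B$ is $\pm I$ or is conjugate to an integral companion matrix. So $B$ preserves a lattice, and the structure descends to a torus bundle.

For $k=0$ we have $\operatorname{tr}B=2$. For $k>0$, replacing $\theta$ by $-\theta$ makes the coefficients of the system non-negative, and the Picard series gives
$$\operatorname{tr}B\ge2+k\int_0^\ell s\,dz\int_0^\ell s^{-1}dz .$$
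By continuity, every integer trace $\ge3$ occurs for some $k>0$. ∎

### Proof of Theorem B

(1) Let $B\in SL(2,\mathbb Z)$. In the hyperbolic plane of inner products on $\mathbb R^2$ of determinant one, choose a regular curve $G_0(\sigma)$ with $G_0(\sigma+L)=B^*G_0(\sigma)$ for some $L>0$. We may take it to have constant speed, normalized so that $\frac12G_0^{-1}G_0'$ has eigenvalues $\pm1$. Put
$$p(t)=\delta\sin(2\pi t/\ell),\qquad a(t)=\sqrt{-\lambda/2-p'-p^2}.$$
For small $\delta\ne0$, the intermediate value theorem gives $\ell$ near $L/\sqrt{-\lambda/2}$ such that $a>0$ and $\int_0^\ell a\,dt=L$. Then
$$G(t)=\exp\Big(2\int_0^tp\Big)\,G_0\Big(\int_0^ta\Big)$$
satisfies $G(t+\ell)=B^*G(t)$ and $\operatorname{tr}(A'+A^2)=2(p'+p^2+a^2)=-\lambda$. So $dt^2+G(t)$ descends to the torus bundle determined by $B$. We have $\operatorname{div}\zeta=2p$ and $|\nabla\zeta|^2=-\lambda-2p'$, and neither is constant.

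(2) For a special frame, $D_\zeta\Sigma=2\omega(\zeta)J\Sigma$, so (2.3) becomes
$$R(\cdot,\zeta)\zeta=(q^2-a^2)I-2\omega(\zeta)J\Sigma,\qquad \omega(\zeta)=q+\frac{\beta-\alpha}2 . \tag{8.1}$$
This operator is diagonal in $e_1,e_2$. Since $\zeta$ is a Ricci eigenvector, the frame $(e_1,e_2,\zeta)$ diagonalizes the curvature operator. Two of its eigenvalues are $q^2-a^2\pm2a\,\omega(\zeta)$.

By (2.5), $\omega(X)=y/2s$ and $\omega(Y)=-x/2s$. The Gauss equation for $H$ gives the third eigenvalue:
$$\sec(e_1,e_2)=-d\omega(e_1,e_2)-\det(A|_H)=\frac{P+Q}2-\frac{x^2+y^2}{2s}-k\,\omega(\zeta)-q^2+a^2 .$$

Take $k=2$, $\beta_0=2$ and $\alpha_0=2+\delta$, with $\delta>0$ fixed, and let $s_0\downarrow\delta$. Then $\varepsilon=1$ and $S$ is a sphere. On $S$ we have $\alpha\ge\alpha_0$, $\beta\ge-\beta_0$ and $\alpha+\beta\le s_0$. So $(\alpha,\beta,\xi)\to(\alpha_0,-\beta_0,0)$ uniformly, and $x,y,P,Q\to0$ by (4.6). The three eigenvalues converge uniformly to
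$$1-\frac{\delta^2}4\pm\delta\Big(1+\frac\delta2\Big)\qquad\text{and}\qquad 1+\delta+\frac{\delta^2}4 .$$
Choosing first $\delta$ and then $s_0-\delta$ small makes all sectional curvatures as close to $1$ as we wish.

By Myers' theorem, $\pi_1(M_S)$ is finite. So the Euler number is $\pm1$ and $M_S\cong S^3$. The structure is contact metric because $q=1$. It has $a>0$, so $\zeta$ is not Killing. The Ricci eigenvalue $\lambda=2-s^2/2$ is positive and non-constant, so $g$ is not locally homogeneous. ∎

### Proof of Corollary C

A Reeb field is geodesic, with $p=0$ and $|q|=1$. By (2.1), it is harmonic exactly when the structure is admissible. It is a harmonic map exactly when, in addition, $\sum_iR(Ae_i,\zeta)e_i=0$; see [HY].

The horizontal part of this vector vanishes when $\zeta$ is a Ricci eigenvector. By (2.3), its $\zeta$-component is
$$\operatorname{tr}\big((D_\zeta A+A^2)A\big)=\zeta(a^2)=-\tfrac12\zeta(\lambda).$$
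Now apply Theorem A. ∎

In contact notation, (8.1) says that $\kappa=1-a^2$ and $\mu=\pm2\omega(\zeta)$. Hence $\zeta(\mu)=\pm2w$, which is not identically zero in type (V).

### Proof of Theorem D

By Lemma 2.1, $q$ is constant. If $q\ne0$, rescaling to $|q|=1$ gives a contact metric structure. If $q=0$, then $\eta$ is closed and has no zeros, so $M$ fibres over the circle by Tischler's theorem [Ti].

The product $S^2\times S^1$ has a parallel field, and torus bundles are covered by Theorem B. Let $F$ be a closed oriented surface of genus at least two, and let $\phi$ be an orientation-preserving diffeomorphism of $F$. Choose a smooth path of hyperbolic metrics $g_t$ with $g_{t+1}=\phi^*g_t$ that is non-constant in Teichmüller space.

Every tangent vector to the space of hyperbolic metrics splits uniquely, and smoothly in the data, into a Lie derivative and a trace-free divergence-free tensor [Tr]. Write accordingly
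$$\partial_tg_t=\mathcal L_{V_t}g_t+\tau_t .$$
Give $\mathbb R\times F$ the metric that restricts to $g_t$ on the slices and has $\zeta=\partial_t-V_t$ as unit normal. By uniqueness of the splitting, this structure descends to the mapping torus of $\phi$.

Here $\eta=dt$, so $\zeta$ is geodesic. Also $p=q=0$ and $2g_t(\Sigma\cdot,\cdot)=\tau_t$. So (2.2) holds and the structure is admissible.

In this example $\Sigma\not\equiv0$, but $\Sigma$ has zeros on every fibre because $\chi(F)\ne0$. In every divergence-free structure of Theorem A, $\Sigma$ is either identically zero or nowhere zero. So the example is not on that list. ∎

## References

[Bl] D. E. Blair, *Riemannian Geometry of Contact and Symplectic Manifolds*, 2nd ed., Birkhäuser, 2010.

[BKP] D. E. Blair, T. Koufogiorgos, B. J. Papantoniou, Contact metric manifolds satisfying a nullity condition, *Israel J. Math.* 91 (1995), 189–214.

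[Bo] E. Boeckx, A full classification of contact metric $(k,\mu)$-spaces, *Illinois J. Math.* 44 (2000), 212–219.

[Br] R. L. Bryant, Bochner–Kähler metrics, *J. Amer. Math. Soc.* 14 (2001), 623–715.

[HS] G. Habib, A. Savas-Halilaj, Harmonic unit vector fields on 3-manifolds, arXiv:2510.19756.

[HY] D.-S. Han, J.-W. Yim, Unit vector fields on spheres, which are harmonic maps, *Math. Z.* 227 (1998), 83–92.

[KMP] T. Koufogiorgos, M. Markellos, V. J. Papantoniou, The harmonicity of the Reeb vector field on contact metric 3-manifolds, *Pacific J. Math.* 234 (2008), 325–344.

[KT1] T. Koufogiorgos, C. Tsichlias, On the existence of a new class of contact metric manifolds, *Canad. Math. Bull.* 43 (2000), 440–447.

[KT2] T. Koufogiorgos, C. Tsichlias, Generalized $(\kappa,\mu)$-contact metric manifolds with $\|\operatorname{grad}\kappa\|=$ constant, *J. Geom.* 78 (2003), 83–91.

[KT3] T. Koufogiorgos, C. Tsichlias, Generalized $(\kappa,\mu)$-contact metric manifolds with $\xi\mu=0$, *Tokyo J. Math.* 31 (2008), 39–57.

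[L] P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, *J. Math. Phys.* 5 (1964), 611–613.

[P1] D. Perrone, Harmonic characteristic vector fields on contact metric three-manifolds, *Bull. Austral. Math. Soc.* 67 (2003), 305–315.

[P2] D. Perrone, Contact metric manifolds whose characteristic vector field is a harmonic vector field, *Differential Geom. Appl.* 20 (2004), 367–378.

[Ti] D. Tischler, On fibering certain foliated manifolds over $S^1$, *Topology* 9 (1970), 153–154.

[Tr] A. J. Tromba, *Teichmüller Theory in Riemannian Geometry*, Birkhäuser, 1992.
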